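# Shrinking of threads and polymers in turbulence: limits of universality, amplitude, and independence of the flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** A small thread carried by a chaotic flow is usually taut, but occasionally it shrinks. The probability of a length below $r$ has been predicted to scale as $r^d$ in every isotropic incompressible $d$-dimensional flow with a finite correlation time. We show that these assumptions do not suffice: such flows can produce any positive exponent. We then prove the law under other conditions, which involve no symmetry. They hold for the two-dimensional Navier–Stokes equations stirred by finitely many modes at any viscosity, for the randomly stirred three-dimensional hyperviscous equations, and for Gaussian fluctuations around a mean shear of any strength. In these flows more than the exponent is universal. The end-to-end vector of a strongly shrunken thread is uniform in a ball and independent of the flow, which keeps its unconditioned statistics in every fixed time window around the event. We express the amplitude of the law through the tension of the thread and the density of the contracting Lyapunov direction. For polymers we prove the corresponding asymptotics at every relaxation time above the coil-stretch transition.

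## I. Introduction

An object much smaller than the viscous scale of a flow feels only the velocity gradient along its trajectory. If the trajectories are chaotic, the gradient pulls the ends of the object apart until its own tension intervenes. The stretching rate fluctuates, however, and the end-to-end distance $R$ makes excursions far below its maximum. This paper concerns the probability of these excursions and the circumstances in which they occur.

Balkovsky, Fouxon and Lebedev [1] and Chertkov [2] argued that the extension of a polymer has a power-law distribution. In the theory of [1] the exponent is fixed by the growth rates of the moments of a material line element. Fouxon and Posch [3] combined this with an identity of Zeldovich *et al.* [4]. They concluded that a thread, which resists stretching only near its full length, has the density $P(R)\propto R^{d-1}$ in any isotropic flow with a finite correlation time. They also found the first correction to the exponent for a polymer with a long relaxation time. The amplitude was left undetermined for time-correlated flows, and anisotropic flows were left open.

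The limiting exponent is now regarded as independent of the flow statistics, and it agrees with simulations; see Picardo, Plan and Vincenzi [5]. The same large-deviation reasoning has been applied to flows with mean shear [6]. These derivations are heuristic. The rigorous stationary distributions that we know of concern velocities that are white in time, including the recent scaling limits of [7,8]. For the stochastic Navier–Stokes equations, Lagrangian chaos and mixing were proved by Bedrossian, Blumenthal and Punshon-Smith [9,10], and by Cooperman and Rowan [11] for forcing of finitely many modes. Those works use moments of the line element of small order, whereas the thread problem requires the order $-d$.

Here we show first that the universality claim is false as stated. The direction of a thread is produced by the flow, and the identity of [4] concerns a direction independent of the flow. A memory of a single time step is enough to change the exponent to any prescribed value. The sensitivity of negative moments to the distribution of directions is also known for products of random matrices [12].

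We then give conditions under which the law does hold, and we verify them for solutions of the fluid equations. Neither isotropy nor homogeneity is needed. The conclusion is stronger than the prediction of [3] in two respects. We obtain a formula for the amplitude, and we find the joint distribution of a shrunken thread and the flow around it, which is universal too. In particular, shrunken threads in a shear flow have no preferred orientation.

The method draws on known ideas. Moment growth rates are treated as principal eigenvalues, as in [13,10]. The tail is obtained by comparing one step of the true dynamics with one step of the linear dynamics, as in the Kesten–Goldie theory [14,15] and its operator form [16]. The weighted spaces of differentiable functions follow Hairer and Mattingly [17]. The estimates on the fluid equations are quoted from [9–11].

## II. Small threads in a time-correlated flow

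### A. The dynamics

Let $\sigma(t)$ be the traceless velocity gradient at the position of the thread, in dimension $d\ge2$. Define

$$
\dot W_t=\sigma W_t,\quad W_0=1,\qquad n_t=\frac{W_tn}{|W_tn|},\qquad S_t=\ln|W_tn|,\qquad I_t=\int_0^t|\sigma|\,dt'. \tag{1}
$$

Then $\det W_t=1$ and $|S_t|\le I_t$. The Lyapunov exponents of $W_t$ are $\lambda_1\ge\dots\ge\lambda_d$. A thread has no head or tail, so directions are taken up to sign, and $dn$ is the uniform probability measure on them.

We use the model of [3], with the full length set to one. The end-to-end vector is $\mathbf R=Rn_t$, and $\rho=\ln R$ obeys

$$
\dot\rho=n\cdot\sigma n-b-F . \tag{2}
$$

Here $b=1/\tau$ for a polymer with relaxation time $\tau$, and $b=0$ for a thread. The tension $F\ge0$ has one of two forms.

1. *Hard stop.* $F=0$ for $\rho<0$ and $F=(n\cdot\sigma n-b)_+$ at $\rho=0$.
2. *Nonlinear spring.* $F=g(\rho)$, where $g$ is locally Lipschitz and nondecreasing on $(-\infty,0)$, and strictly increasing where it is positive. It diverges at $0$ and is $O(e^{\kappa\rho})$ at $-\infty$ for some $\kappa>0$.

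The FENE polymer has $g=bR^2/(1-R^2)$. For the hard stop we put $\kappa=1$. Thermal noise and back reaction on the flow are neglected.

### B. An isotropic flow with an arbitrary exponent

Take independent uniformly distributed rotations $O_j$, and independent signs $\epsilon_j$ that equal $+1$ with probability $p>1/2$. Fix $h>0$ and put

$$J=\mathrm{diag}\Big(1,-\tfrac1{d-1},\dots,-\tfrac1{d-1}\Big).$$

During the first half of the interval $[j,j+1]$, let $\sigma$ be the principal logarithm of $O_{j+1}O_j^T$. During the second half, let it be $h\epsilon_jO_{j+1}JO_{j+1}^T$. In each half, multiply by a smooth nonnegative bump in time of unit integral.

This gradient is smooth, bounded, traceless and isotropic. Its values on non-adjacent intervals are independent. A uniform random shift of the time origin makes it stationary, as for any renewal model. We have

$$
W_j=O_j\exp\Big[hJ\sum_{i=0}^{j-1}\epsilon_i\Big]O_0^T ,
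$$

so $\lambda_1=h(2p-1)>0$ and $\lambda_1>\lambda_2$. The identity $\langle|W_jn|^{-d}\rangle=1$ of [4] holds for every fixed $n$.

Nevertheless, almost every initial direction converges exponentially to $O_je_1$. In the steady state a thread with a hard stop therefore obeys

$$\rho_{j+1}=\min(\rho_j+h\epsilon_j,0).$$

Detailed balance for this walk gives $\mathrm{Prob}(\rho_j\le-ih)=[(1-p)/p]^i$ for $i=0,1,\dots$. Between integer times $\rho$ changes by at most $h$. Thus $\mathrm{Prob}(R<r)$ lies between two positive multiples of $r^\mu$, where

$$
\mu=\frac1h\ln\frac p{1-p}. \tag{3}
$$

Every $\mu\in(0,\infty)$ occurs. For $p=1$ the thread never shrinks.

The failure does not depend on exact tuning. Take $p=1$ and $h=2$, and write $y=O_j^T\mathbf R$. Each step maps the cone $|y_\perp|\le|y_1|$ strictly into itself and lengthens its vectors by a factor of at least $e^2/\sqrt2$. An expansion of this kind survives every sufficiently small bounded perturbation of $\sigma$. A thread that starts taut in the cone then has its length bounded away from zero forever.

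### C. Conditions on the flow and the main result

From now on $\sigma(t)=\sigma(X_t)$, where $\sigma(\cdot)$ is continuous and $X_t$ is a Markov process with continuous paths in a complete separable metric space. We assume that the law of the path depends weakly continuously on $X_0$, and that there is a stationary law $\pi$. For a fluid, $X$ consists of the velocity field and the position of the thread.

The pair $Z=(X,n)$ is Markov as well. Its state space is denoted by $E$. We write $\mathbb E_z$ for averages started at $z$ and angular brackets for steady-state averages. For complex $s$ define

$$
T_sf(z)=\mathbb E_z\big[e^{-sS_1}f(Z_1)\big].
$$

**(H1) Moments.** There are a continuous function $G(X)\ge1$ and $\delta<1$ such that, for all $K>0$ and $1\le t\le2$,

$$
\mathbb E_X\big[e^{KI_t}G(X_t)^3\big]\le C_KG(X)^{3\delta}. \tag{4}
$$

For each $M$, the laws of $X_1$ started in $\{G\le M\}$ form a tight family.

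Let $C_G$ be the space of continuous functions on $E$ with $\|f\|_0=\sup|f|/G<\infty$.

**(H2) Smoothing.** There is a Banach space $\mathcal B\subset C_G$, with $\|f\|\ge\|f\|_0$, which contains $1$ and $G$ and is closed under conjugation. Every bounded Lipschitz function is a uniform limit of its elements. The operators $T_s$ act on $\mathcal B$ with norms locally bounded in $s$, and $T_s^3$ is compact.

**(H3) Accessibility.** (a) From every $z$, the chain $Z_1,Z_2,\dots$ visits every nonempty open set with positive probability. (b) There is a state $z_*$ such that, for every real $y$, the point $(z_*,y)$ is in the support of the law of $(Z_1,S_1)$ started at $z_*$.

Condition (a) excludes a direction locked to the flow, as in the example above. We shall see that under these conditions the growth function

$$
\gamma(\alpha)=\lim_{j\to\infty}\frac1j\ln\mathbb E_z|W_jn|^\alpha \tag{5}
$$

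exists and is the same for every $z$.

**Theorem 1.** *Assume (H1)–(H3). Then $\lambda_1>0>\lambda_d$, and for $0\le b<\lambda_1$ the pair $(Z,\rho)$ has a unique steady state. The equation $\gamma(-\mu)+b\mu=0$ has exactly one positive root $\mu$. Let $\psi>0$ and $\ell$ be the leading eigenfunction and eigenmeasure of $T_\mu$, with $\ell(1)=\ell(\psi)=1$. For every bounded continuous $f$,*

$$
\lim_{r\to0}r^{-\mu}\big\langle f(Z)\,\mathbf 1_{R<r}\big\rangle=A\,\ell(f),\qquad
A=\frac{\langle F\,\psi(Z)\,R^{-\mu}\rangle}{b-\gamma'(-\mu)}\in(0,\infty). \tag{6}
$$

*For threads,*

$$
\mu=d,\qquad \ell=\pi\otimes dn,\qquad A=\frac{\langle F\psi R^{-d}\rangle}{|\lambda_d|}. \tag{7}
$$

The proof occupies Secs. III and IV. The conditions are verified for concrete flows in Sec. VII.

## III. Growth of a separation vector with a prescribed initial direction

### A. The leading eigenvalue

By Jensen's inequality, (4) also holds with any power in $(0,3]$ in place of $3$. Hence $T_s$ is bounded on $C_G$. Continuity of $T_sf$ follows from the weak continuity of the path law and uniform integrability. Also $\mathbb E_XG(X_1)\le G(X)/2+C$, so $G$ is integrable under every stationary law.

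**Lemma 1.** *If $\|f_j\|_0$ is bounded and $f_j\to0$ uniformly on compact sets, then $\|T_sf_j\|_0\to0$.*

*Proof.* Where $G>M$, we have $|T_sf_j|/G\le CM^{\delta-1}$. Where $G\le M$, choose a compact set $Q$ that contains $Z_1$ with probability at least $1-\varepsilon$. The Cauchy–Schwarz inequality and (4) give $|T_sf_j|\le C_M(\sup_Q|f_j|+\sqrt\varepsilon)$. Let $j\to\infty$, then $\varepsilon\to0$, then $M\to\infty$. ∎

**Lemma 2.** *For real $s$, the spectral radius $k(s)$ of $T_s$ on $\mathcal B$ is a positive, algebraically simple eigenvalue. The rest of the spectrum lies in a smaller disc. The eigenfunction $\psi_s$ is strictly positive and unique in $C_G$ up to a factor. The left eigenvector is a probability measure $\ell_s$ of full support. For non-real $s$, the spectral radius is strictly less than $k(\mathrm{Re}\,s)$.*

*Proof.* Let $s$ be real. Jensen's inequality gives $(\pi\otimes dn)(T_s^j1)\ge e^{-|s|j\langle I_1\rangle}$, so $k=k(s)>0$. The cone of nonnegative functions in the real part of $\mathcal B$ is closed and has $G$ as an interior point. The operator $T_s$ preserves this cone and has a compact power. The Krein–Rutman theorem [18] gives a nonzero $\psi_s\ge0$ and a nonzero positive functional $\ell_s$, both with eigenvalue $k$. By (H3a), $\psi_s>0$ everywhere.

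We show that $\ell_s$ is a measure. By positivity it extends continuously to the closure $\bar{\mathcal B}$ of $\mathcal B$ in $C_G$. Each $f\in C_G$ is the limit, uniformly on compact sets, of bounded Lipschitz functions dominated by $2|f|$. Lemma 1 therefore gives $T_sf\in\bar{\mathcal B}$. Thus $f\mapsto\ell_s(T_sf)/k$ extends $\ell_s$ to a positive functional on $C_G$ that satisfies the same eigenvalue equation.

If $f_j\downarrow0$, Dini's theorem and Lemma 1 give $\ell_s(f_j)\to0$. By the Daniell–Stone theorem $\ell_s$ is a finite measure, which we normalize. For a nonzero continuous bounded $f\ge0$, the sets $\{T_s^jf>0\}$ cover $E$ by (H3a). Hence $\ell_s(f)>0$, and the support is full.

Now let $s=s_0+i\theta$, and suppose that $T_sf=\zeta f$ with $0\ne f\in C_G$ and $|\zeta|\ge k(s_0)$. Then $|\zeta||f|\le T_{s_0}|f|$. Integration against $\ell_{s_0}$ shows that $|\zeta|=k(s_0)$ and that equality holds everywhere. By (H3a), $f$ has no zeros. With $\chi=f/|f|$, equality in the triangle inequality means that

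$$
e^{-i\theta S_1}\chi(Z_1)=\frac{\zeta}{k(s_0)}\,\chi(z)
$$

almost surely, for every starting point $z$. Take $z=z_*$. Continuity and (H3b) give $e^{-i\theta y}=\zeta/k(s_0)$ for all real $y$. So $\theta=0$ and $\zeta=k(s_0)$.

Since no such eigenfunction has a zero, subtracting a multiple of $\psi_{s_0}$ shows that the eigenspace is one-dimensional. There is no Jordan block, because $\ell_{s_0}(\psi_{s_0})>0$. Finally, the nonzero spectrum of an operator with a compact power consists of eigenvalues that can accumulate only at zero. This gives the remaining claims. ∎

We normalize $\ell_s(\psi_s)=1$. Then

$$
k(s)^{-j}T_s^jf\to\psi_s\,\ell_s(f)\quad\text{in }\mathcal B. \tag{8}
$$

In particular, (5) holds with $\gamma(\alpha)=\ln k(-\alpha)$. The case $s=0$ shows that $\ell_0$ is the unique, and hence ergodic, stationary law of $Z$.

### B. Consequences of incompressibility

The family $T_s$ is locally bounded, and each number $T_sf(z)$ is an entire function of $s$. Such a family is holomorphic in operator norm [19]. A simple isolated eigenvalue and its projection are then holomorphic too, so $\gamma$ is real analytic.

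By Hölder's inequality $\gamma$ is convex. If it were affine on an interval, the continued eigenvalue would have modulus $k(\mathrm{Re}\,s)$ at nearby non-real $s$. Lemma 2 forbids this, so $\gamma$ is strictly convex.

For $\det W=1$, the map $n\mapsto n'=Wn/|Wn|$ has the Jacobian $dn'=|Wn|^{-d}dn$ [4]. We apply this for each realization of the flow and then average over $\pi$. The result is

$$
(\pi\otimes dn)(T_df)=(\pi\otimes dn)(f). \tag{9}
$$

Isotropy is not used here. Taking $f=\psi_d$ gives $k(d)=1$, and (8) then identifies $\ell_d=\pi\otimes dn$. Hence $\gamma(0)=\gamma(-d)=0$, and strict convexity gives $\gamma'(-d)<0<\gamma'(0)$.

These derivatives are Lyapunov exponents, as noted in [20,3]. Indeed, (8) and Markov's inequality at small $s$ of both signs give $S_j/j\to\gamma'(0)$ almost surely for every initial direction. So $\gamma'(0)=\lambda_1$. The same Jacobian gives

$$
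\Big\langle\int|W_j^{-1}n'|^{\varepsilon}dn'\Big\rangle=(\pi\otimes dn)(T_{d+\varepsilon}^j1)\le Ce^{j\gamma(-d-\varepsilon)} .
$$

Thus $j^{-1}\ln|W_j^{-1}n'|\to-\gamma'(-d)$ in probability. For an independent uniform $n'$, the difference $\ln|W_j^{-1}n'|-\ln\|W_j^{-1}\|$ is bounded in probability. Therefore $\gamma'(-d)=\lambda_d$.

Put $\phi(s)=\gamma(-s)+bs$. This strictly convex function has $\phi(0)=0$, $\phi'(0)=b-\lambda_1<0$ and $\phi(d)=bd\ge0$. It has exactly one positive zero $\mu\le d$. It is negative on $(0,\mu)$, and $\phi'(\mu)>0$. For $b=0$ we have $\mu=d$ and $\phi'(d)=|\lambda_d|$.

## IV. Derivation of the power law and of its amplitude

### A. The steady state

Take the stationary process $Z_t$ on the whole time axis, and extend $S_t$ to negative times by $\dot S=n\cdot\sigma n$. Start the thread taut at time $-T$; for a spring, take the limit of initial values increasing to zero. Equation (2) preserves order, so the solution decreases as $T$ grows.

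Fix $0<\varepsilon<\lambda_1-b$, and choose $\rho_*<0$ such that $F\le\varepsilon$ for $\rho\le\rho_*$. Then

$$
\rho_t\ge\rho_*+\inf_{t'\le t}\big[S_t-S_{t'}-(b+\varepsilon)(t-t')\big].
$$

The right side is finite by the ergodic theorem. The limit $T\to\infty$ is thus a stationary solution, determined by the past of $Z$.

For uniqueness, let $\rho<\rho'$ be two solutions driven by the same $Z$. Their difference does not increase. With a hard stop, the lower solution eventually reaches zero, and the two coincide afterwards.

For a spring, suppose that the difference stays above $2c>0$. Then $\rho\le-2c$, so $g(\rho)$ is bounded. Whenever $g(\rho)\ge\varepsilon$, the increment $g(\rho+c)-g(\rho)$ exceeds a fixed positive constant. Since $\int_0^\infty[g(\rho')-g(\rho)]\,dt$ is finite, the total time with $g(\rho)\ge\varepsilon$ is finite. Equation (2) then gives $\rho\to+\infty$, which is impossible. So the lengths merge in both cases, and the steady state is unique.

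### B. The inverse moments

Let $L=\int_0^1F\,dt$ and $I=I_1$. On $[0,1]$ we have $\rho_t\le\rho_0+I$. Since $F$ is bounded for $\rho\le-1$, we also have

$$\rho_1\ge\min(\rho_0,-1)-I-C\ge\rho_0-1-I-C.$$

Thus $L=\rho_0+S_1-b-\rho_1\le2I+C$, with a new constant. In particular $L$ is integrable, and stationarity gives

$$
\langle F\rangle=\lambda_1-b>0 . \tag{10}
$$

If $\rho_0+I\le-1$, then $L\le Ce^{\kappa(\rho_0+I)}$. Otherwise $e^{\kappa(\rho_0+I+1)}\ge1$. In both cases

$$
L\le C(1+I)e^{\kappa I}R_0^\kappa .
$$

The effect of tension on $R^{-s}$ during one step is

$$
\Delta_s=R_1^{-s}-R_0^{-s}e^{-s(S_1-b)}=R_0^{-s}e^{-s(S_1-b)}\big(e^{sL}-1\big). \tag{11}
$$

The two bounds on $L$ give $|\Delta_s|\le Ce^{KI}R_0^{\kappa-\mathrm{Re}\,s}$, locally uniformly in $s$. Define

$$
M_s(f)=\langle R^{-s}f(Z)\rangle,\qquad \Theta_s(f)=\langle\Delta_sf(Z_1)\rangle,\qquad U_s=e^{sb}T_s .
$$

Conditioning at time zero and using (H1), we find

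$$
|\Theta_s(f)|\le C\|f\|_0\,M_{\mathrm{Re}\,s-\kappa}(G). \tag{12}
$$

Let $s>0$ be real, and iterate (11) into the past. After $j$ steps the remainder is $R_{-j}^{-s}\exp[-s(S_0-S_{-j}-bj)]$. It tends to zero in probability, because $R_{-j}$ is stationary and $\lambda_1>b$. All other terms are nonnegative. Monotone convergence and the Markov property give, for $f\ge0$,

$$
M_s(f)=\sum_{j\ge0}\Theta_s(U_s^jf). \tag{13}
$$

The spectral radius of $U_s$ is $e^{\phi(s)}$, which is below one for $0<s<\mu$. For such $s$, Eqs. (12) and (13) show that $M_s(G)$ is finite whenever $M_{s-\kappa}(G)$ is finite. The latter holds for $s\le\kappa$, since $R\le1$. By induction, $M_s(G)<\infty$ for all $s<\mu$.

It follows from (12) that $\Theta_s$ is holomorphic in the wider strip $0<\mathrm{Re}\,s<\mu+\kappa$. By linearity and analytic continuation,

$$
M_s(f)=\Theta_s\big((1-U_s)^{-1}f\big),\qquad f\in\mathcal B,\quad 0<\mathrm{Re}\,s<\mu .
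$$

By Lemma 2, the inverse is holomorphic near every point of the line $\mathrm{Re}\,s=\mu$ except $s=\mu$. Near that point it is the leading spectral projection divided by $1-e^{\phi(s)}$, plus a holomorphic term. Therefore

$$
M_s(f)-\frac{a}{\mu-s},\qquad a=\frac{\Theta_\mu(\psi)\,\ell(f)}{\phi'(\mu)}, \tag{14}
$$

extends continuously to $\mathrm{Re}\,s\le\mu$.

### C. The tail

We use the Wiener–Ikehara theorem [21] in the following form. Let $N$ be nondecreasing on $[0,\infty)$, and let $\int e^{-wy}dN(y)$ converge for $\mathrm{Re}\,w>1$. If this integral minus $a/(w-1)$ extends continuously to $\mathrm{Re}\,w\ge1$, then $e^{-y}N(y)\to a$.

For $0\le f\in\mathcal B$, take $N(y)=\langle fR^{-\mu-1}\mathbf 1_{R\ge e^{-y}}\rangle$. Its transform is $M_{\mu+1-w}(f)$, so (14) is the required hypothesis. Integration by parts gives

$$
\langle f\,\mathbf 1_{R<e^{-y}}\rangle=\int_{(y,\infty)}e^{-(\mu+1)y'}dN(y')=\Big[\frac a\mu+o(1)\Big]e^{-\mu y}.
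$$

This extends to all of $\mathcal B$ by linearity, and to bounded Lipschitz functions by uniform approximation. These functions determine weak convergence. We obtain the limit in (6), with $A=\Theta_\mu(\psi)/[\mu\phi'(\mu)]$ finite.

It remains to evaluate $\Theta_\mu(\psi)$. For $t\ge0$, put $\psi^{(t)}(z)=\mathbb E_z[e^{-\mu(S_t-bt)}\psi(Z_t)]$. Since $U_\mu\psi=\psi$, this is periodic in $t$ with period one, and it is bounded in $C_G$ by (4). It is fixed by $U_\mu$, so Lemma 2 gives $\psi^{(t)}=c(t)\psi$. The function $c$ is positive, bounded, periodic and multiplicative. Hence $c\equiv1$.

Writing $e^{\mu L}-1$ as the integral of its time derivative turns (11) into

$$
\Delta_\mu=\mu\int_0^1F_tR_t^{-\mu}e^{-\mu[S_1-S_t-b(1-t)]}\,dt .
$$

Multiply by $\psi(Z_1)$, condition at time $t$, and use $c\equiv1$ and stationarity. The result is

$$\Theta_\mu(\psi)=\mu\langle F\psi R^{-\mu}\rangle ,$$

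which is positive by (10). This proves (6), and (7) follows from Sec. III B. ∎

## V. The flow around a shrunken thread

Equation (7) says that the instantaneous state of the flow carries no information about a sufficiently deep shrinking event. The same is true of its history over any fixed time.

**Theorem 2.** *Assume (H1)–(H3), let $b=0$, and fix $T>0$. Condition the steady state on $R(0)<r$. As $r\to0$, the path $(X_t,\mathbf R(t)/r)$ on $[-T,T]$ converges in law to $(X_t,\boldsymbol\xi(t))$. Here $X$ is the unconditioned stationary flow, $\dot{\boldsymbol\xi}=\sigma\boldsymbol\xi$, and $\boldsymbol\xi(0)$ is uniform in the unit ball and independent of the entire path of $X$. Vectors are taken up to an overall sign.*

*Proof.* Divide the law of $(X_{-T},\mathbf R(-T)/r)$ by $\mathrm{Prob}(R<r)$. Apply Theorem 1 at the radii $yr$, $y>0$. On every set $\{|\mathbf R|/r<M\}$, this measure converges weakly to $\pi\otimes d\boldsymbol\xi$, where $d\boldsymbol\xi$ is volume normalized to give the unit ball mass one.

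On this set $R\le Mr\exp\int_{-T}^T|\sigma|\,dt$ throughout the window. The integrated tension therefore tends to zero in probability, and the limiting vector follows the linear equation. That equation preserves $d\boldsymbol\xi$ for each realization of the flow. So under the limiting measure, $\boldsymbol\xi(0)$ is distributed according to $d\boldsymbol\xi$, independently of the flow path.

Let $0\le\Phi\le1$ be a continuous functional of the path. The condition $R(0)/r<1$ defines an open set. Taking the lower limit in $r$, and then letting $M\to\infty$, gives

$$
\liminf_{r\to0}\langle\Phi\mid R(0)<r\rangle\ge\langle\Phi(X,\boldsymbol\xi)\rangle .
$$

The same inequality for $1-\Phi$ proves convergence. ∎

By Sec. III B, the limiting vector approaches the event at the logarithmic rate $\lambda_d$ and leaves it at the rate $\lambda_1$. What is rare is the orientation of the thread relative to an ordinary stretch of flow.

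The amplitude has the same interpretation. By the Jacobian formula, $T_d^j1(X,n)$ is the density at $n$ of the direction of $W_j^{-1}n'$, for a uniform $n'$ and initial state $X$. By (8), this density converges to $\psi(X,n)$.

Suppose that $\lambda_d$ is simple, which is automatic for $d=2$. By the Oseledets theorem, the direction of $W_j^{-1}n'$ converges in probability to the most contracting Lyapunov direction. Thus, for $\pi$-almost every $X$, the function $\psi(X,\cdot)$ is the density of that direction given the present state of the flow. For the hard stop, (7) and (10) give

$$
A=\frac{\lambda_1}{|\lambda_d|}\,\frac{\langle F\psi\rangle}{\langle F\rangle}. \tag{15}
$$

The second factor is the density of the contracting direction at the direction of the taut thread, averaged with the tension as weight.

As a formal check, the Kraichnan model has $\psi=1$ and $|\lambda_d|=\lambda_1$. Equation (15) then gives $A=1$, in agreement with the exact distribution $r^d$ of a thread with a hard stop in that model.

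## VI. From threads to polymers

Theorem 1 covers every relaxation time with $\lambda_1\tau>1$. Under (H1)–(H3) it proves the exponent equation $\gamma(-\mu)=-\mu/\tau$ of [1,3] and supplies the amplitude. Since $\phi'(\mu)>0$, the exponent is analytic and strictly decreasing in $b=1/\tau$ on $[0,\lambda_1)$.

Strict convexity gives $\gamma(-\mu)>\lambda_d(d-\mu)$ for $\mu<d$. Hence, at every finite $\tau$ above the transition,

$$
\mu<\frac{d\,|\lambda_d|\tau}{1+|\lambda_d|\tau}. \tag{16}
$$

To expand at large $\tau$, put $x=d-\mu$. The exponent equation becomes

$$(|\lambda_d|+b)x=bd+\tfrac12\gamma''(-d)x^2+O(x^3),$$

and therefore

$$
\mu=\frac{d\,|\lambda_d|\tau}{1+|\lambda_d|\tau}-\frac{d^2\gamma''(-d)}{2|\lambda_d|^3\tau^2}+O(\tau^{-3}). \tag{17}
$$

To first order this is the formula of [3].

For a polymer, the joint law of the flow and the orientation during deep shrinking is $\ell_\mu$. It depends on the flow and on $\tau$, but not on the nonlinear spring. By analyticity, $\ell_\mu(f)=(\pi\otimes dn)(f)+O(1/\tau)$ for each $f\in\mathcal B$. So isotropy and independence are restored at that rate.

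## VII. Navier–Stokes turbulence and flows with mean shear

We consider three families of flows.

**(a) Two-dimensional Navier–Stokes flow.** On the square torus, the mean-zero vorticity $\omega\in H^4$ obeys

$$
\partial_t\omega+u\cdot\nabla\omega=\nu\Delta\omega+\sum_{q\in\mathcal K}c_qe_q\dot B^q_t .
$$

The $e_q$ are the real Fourier modes and the $B^q$ are independent Brownian motions. The finite set $\mathcal K=-\mathcal K\subset\mathbb Z^2\setminus\{0\}$ contains $\pm(1,0)$, $\pm(0,1)$ and at least one other pair. The viscosity $\nu>0$ and the amplitudes $c_q\ne0$ are arbitrary, so the flow need not be isotropic or homogeneous.

**(b) Three-dimensional hyperviscous flow.** This is the system of [9,10] on the torus, with dissipation $\nu'\Delta u-\nu\Delta^2u$ and any $\nu,\nu'>0$. Each mode is forced by white noise of amplitude comparable to $|q|^{-\alpha}$, with $\alpha>15/2$. The velocity lies in $H^m$, where $\alpha-4<m<\alpha-3/2$.

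**(c) Mean shear with fluctuations.** Here $\sigma=\Sigma+Y$, where $\Sigma$ is any constant traceless matrix. The process $Y$ on traceless matrices obeys $dY=-\Gamma Y\,dt+\Xi\,dB$. The linear map $\Gamma$ is symmetric and positive definite, and $\Xi$ is invertible. For $\Sigma=0$ this includes the Gaussian model used in [5].

In (a) and (b) the velocity has a unique stationary law [22,9]. By incompressibility, $\pi$ is its product with the uniform law of the position. We restrict the velocity to the closure $\mathcal V$ of the set reachable from rest. This set is invariant, so the Krylov–Bogoliubov construction, with the bounds below, and uniqueness show that it carries the stationary law. In all three families the paths depend continuously on the initial data.

**Theorem 3.** *The flows (a), (b) and (c) satisfy (H1)–(H3). Theorems 1 and 2 therefore hold for each of them.*

### A. Accessibility

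In (a) and (b) the solution depends continuously on the noise path. It therefore stays near any solution driven by a smooth control in the forced modes with positive probability, and so do the position, the direction and $S$.

Let $y$ be the displacement from the initial position of the thread. Consider the velocity fields

$$
(\cos y_2,0),\qquad(0,\cos y_1),\qquad(\sin y_2,-\sin y_1),\qquad(\sin y_2,\sin y_1).
$$

In three dimensions, use them in each coordinate plane. They consist of forced modes, and their nonlinear term is a pressure gradient. Each of them, with any smooth time-dependent amplitude, is thus a controlled solution.

The first two fields translate the thread. The third rotates it in place. The fourth leaves its position and the direction $(1,1)/\sqrt2$ fixed, and changes $S$ by the integral of the amplitude. Amplitudes that vanish at $t=0$ and $t=1$ give (H3b), with the fluid at rest in $z_*$.

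For (H3a), note that the closure of the set accessible from $z$ is invariant. The unforced velocity decays, and the space of positions and directions is compact, so this closure contains a state with the fluid at rest. By the first three fields it contains all such states. Finally, a control leading from rest to a given velocity acts bijectively on positions and directions. So the closure is all of $E$.

In (c), every smooth path $\sigma(t)$ with the right initial value lies in the support. Both parts of (H3) follow, using rotations for (a) and a multiple of $e_1e_1^T-e_2e_2^T$ for (b).

### B. Flows with the strong Feller property

The process $Z$ is *strong Feller* if its transition operators at positive times map bounded measurable functions to continuous ones.

**Lemma 3.** *If (H1) holds and $Z$ is strong Feller, then (H2) holds with $\mathcal B=C_G$.*

*Proof.* Only compactness needs proof. For bounded measurable $f$ and a bounded continuous truncation $\chi$ of $y\mapsto e^{-sy}$, the function $\mathbb E_z[\chi(S_1-S_\varepsilon)f(Z_1)]$ is continuous. This follows from the Markov property at time $\varepsilon$. As $\varepsilon\to0$ and the truncation is removed, it converges to $T_sf$ uniformly on compact sets, by (4) and tightness of the path laws. Truncating $f$ as well, we see that $T_s$ maps every measurable $f$ with $|f|\le G$ into $C_G$.

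Let $\varpi$ be a mixture of the laws of $Z_1$ started from a countable dense set. By the strong Feller property, every law of $Z_1$ is absolutely continuous with respect to $\varpi$.

Given $\|f_j\|_0\le1$, pass to a subsequence such that $f_j/G\to f/G$ weak-$*$ in $L^\infty(\varpi)$. Then $T_s(f_j-f)\to0$ pointwise. The functions $h_j=\sup_{i\ge j}|T_s(f_i-f)|$ decrease to zero. So do the continuous functions $T_{\mathrm{Re}\,s}h_j$, and they do so uniformly on compact sets by Dini's theorem. Thus $T_s^2(f_j-f)\to0$ uniformly on compact sets. Lemma 1 gives $\|T_s^3(f_j-f)\|_0\to0$. ∎

For (c), take $G=e^{c|Y|^2}$ with $c$ small. We have $Y_t=e^{-\Gamma t}Y_0+Y_t'$, where $Y'$ is a Gaussian process independent of $Y_0$. Young's inequality and Gaussian integrability give (H1).

The noise spans all directions of $Y$. Its brackets with the drift give the fields $Dn-(n\cdot Dn)n$ for all traceless $D$, and these span the variations of $n$. Hörmander's theorem gives the strong Feller property.

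For (b), the strong Feller property of $Z$ is proved in [9, Sec. 6]. We also use the following bound from [10, Sec. 3]. Put $V=(1+\|u\|_{H^m}^2)e^{\eta\|u\|_{L^2}^2}$. For sufficiently small $\eta,c>0$, every $m'\in(0,3)$ and every $K$,

$$
\mathbb E\Big[e^{K\int_0^2\|u_t\|_{H^{m'}}dt}\sup_{t\le2}V(u_t)^{e^{ct}}\Big]\le C\,V(u_0).
$$

For $m'>5/2$ the $H^{m'}$ norm controls $\sigma$. So (4) holds with $G^3=V^{e^c}$ and $\delta=e^{-c}$.

The same estimate bounds $\sup_{t\le1}\|u_t\|_{H^m}$ in probability, uniformly on sublevel sets of $G$. In the Duhamel formula the nonlinearity loses one derivative and the semigroup gains any number less than four. Hence $u_1$ is bounded in probability in $H^{m+1/2}$, uniformly on those sets. This gives tightness in $H^m$.

### C. Forcing of finitely many modes

For (a) we use the following results of Cooperman and Rowan [11]. There are $c_1,c_2>0$ and $\delta_0<1$ such that $V=c_1(\|\omega\|_{L^2}^2+c_2\|\omega\|_{H^4}^{1/3})$ satisfies

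$$
\mathbb E\,e^{\eta V(\omega_t)}\le Ce^{\delta_0\eta V(\omega_0)}\qquad(0<\eta<2,\ t\ge1),
$$

$$
\mathbb E\,e^{K\int_0^t\|\nabla u\|_\infty dt'}\le C_{K,\eta,t}\,e^{\eta V(\omega_0)}\qquad(K,\eta,t>0).
$$

Moreover, $\|\omega_1\|_{H^5}$ is bounded in probability, uniformly for $\omega_0$ in bounded sets. These three statements are in [11, Sec. 2.2].

Let $P_1$ be the time-one transition operator of the tangent process, which consists of $\omega$, the position $x$, and a nonzero vector obeying $\dot{\boldsymbol\xi}=\sigma\boldsymbol\xi$. The smoothing estimate [11, Theorem 5.23] for this process states that, for all $\eta>0$, $\beta\in(0,1)$ and Fréchet differentiable $\Phi$,

$$
\|\nabla P_1\Phi\|\le e^{\eta V(\omega_0)}\Big(C_{\eta,\beta}\sqrt{P_1|\Phi|^2}+\beta\sqrt{P_1\|\nabla\Phi\|^2}\Big). \tag{18}
$$

Gradients in $\omega$ are taken in $H^4$. The constant is uniform for initial $(x,\boldsymbol\xi)$ in a compact set, and we need only $|\boldsymbol\xi|=1$.

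Define $G$ as $e^{V/4}$, with $\|\omega\|_{H^4}^{1/3}$ replaced by $(1+\|\omega\|_{H^4}^2)^{1/6}$. Then $G$ is smooth and comparable to $e^{V/4}$, and $\|\nabla G\|\le C_\varepsilon G^{1+\varepsilon}$ for every $\varepsilon>0$. The first three statements and the Cauchy–Schwarz inequality give (H1) for any $\delta\in(\delta_0,1)$. They do so on the whole phase space, before restriction to $\mathcal V$.

Fix $0<\varepsilon\le1/2$ with $\delta(1+\varepsilon)\le1$. On the whole phase space, consider the differentiable functions for which

$$
\|f\|=\|f\|_0+\sup\|\nabla f\|/G^{1+\varepsilon}
$$

is finite. They form a Banach space. Apply (18) to the real and imaginary parts of $\Phi=|\boldsymbol\xi|^{-s}f(\omega,x,\boldsymbol\xi/|\boldsymbol\xi|)$. On unit vectors, $P_1\Phi=T_sf$.

All powers of $|\boldsymbol\xi_1|$ are bounded by $e^{KI_1}$ for suitable $K$. So (H1) gives

$$
\sqrt{P_1|\Phi|^2}\le C_s\|f\|_0\,G,\qquad \sqrt{P_1\|\nabla\Phi\|^2}\le C_s\|f\|\,G .
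$$

Choosing $\eta=\varepsilon/4$, we obtain, for every $\beta\in(0,1)$,

$$
\|T_sf\|\le\beta C_s\|f\|+C_{s,\beta}\|f\|_0 . \tag{19}
$$

The constants are locally bounded in $s$, and $C_s$ does not depend on $\beta$.

A sequence $f_j$ bounded in $\|\cdot\|$ is locally equi-Lipschitz. A subsequence therefore converges uniformly on compact sets, and by Lemma 1 the functions $T_sf_j$ are Cauchy in $\|\cdot\|_0$. Applying (19) to $T_s(f_i-f_j)$ gives

$$\limsup_{i,j\to\infty}\|T_s^2(f_i-f_j)\|\le C\beta$$

for every $\beta$. Thus $T_s^2$ is compact.

Let $\mathcal B$ consist of the restrictions of these functions to $E$, with the quotient norm. Since $E$ is invariant, the bounds and the compactness pass to $\mathcal B$. Bounded Lipschitz functions on a Hilbert space are uniform limits of bounded functions with bounded gradient [23]. After embedding the positions and directions in a Euclidean space, this gives the approximation property in (H2). Theorem 3 is proved. ∎

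## VIII. Conclusion

Isotropy and a finite correlation time do not determine how often a thread shrinks: with both in place, the exponent can be any positive number. The law $\mathrm{Prob}(R<r)\sim Ar^d$ does follow from incompressibility, given moment bounds and a flow random enough to smooth and steer the direction of the thread. We have proved it for two-dimensional Navier–Stokes flow with large-scale forcing, for three-dimensional hyperviscous flow, and for a fluctuating shear.

In these flows the whole local picture of a deep shrinking event is universal. The end-to-end vector is uniform in a ball and the surrounding flow is an ordinary one. The resistance of the thread enters only through the amplitude (7). This suggests two tests that need no measurement of large deviations. In a fluctuating shear, the orientations of the shortest threads should be isotropic. Also, velocity gradient statistics conditioned on a very short thread should coincide with the unconditioned ones.

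The results concern the cumulative distribution in the limit $r\to0$ at fixed flow parameters. We have no estimate of how the onset of this limit depends on the Reynolds number. For real polymers they describe the range above the thermal coil size. The three-dimensional equations without hyperviscosity, and polymers that react back on the flow, are not covered.

## References

[1] E. Balkovsky, A. Fouxon and V. Lebedev, Phys. Rev. Lett. **84**, 4765 (2000).

[2] M. Chertkov, Phys. Rev. Lett. **84**, 4761 (2000).

[3] I. Fouxon and H. A. Posch, *Dynamics of threads and polymers in turbulence: power-law distributions and synchronization*, arXiv:1109.6834.

[4] Ya. B. Zeldovich, A. A. Ruzmaikin, S. A. Molchanov and D. D. Sokoloff, J. Fluid Mech. **144**, 1 (1984).

[5] J. R. Picardo, E. L. C. VI M. Plan and D. Vincenzi, *Polymers in turbulence: stretching statistics and the role of extreme strain-rate fluctuations*, arXiv:2301.02990.

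[6] M. Chertkov, I. Kolokolov, V. Lebedev and K. Turitsyn, *Statistics of polymer extension in a random flow with mean shear*, arXiv:cond-mat/0411705.

[7] F. Flandoli and Y. Tahraoui, arXiv:2410.00520.

[8] F. Butori and Y. Tahraoui, arXiv:2605.15742.

[9] J. Bedrossian, A. Blumenthal and S. Punshon-Smith, *Lagrangian chaos and scalar advection in stochastic fluid mechanics*, J. Eur. Math. Soc. **24**, 1893 (2022); arXiv:1809.06484.

[10] J. Bedrossian, A. Blumenthal and S. Punshon-Smith, *Almost-sure exponential mixing of passive scalars by the stochastic Navier–Stokes equations*, Ann. Probab. **50**, 241 (2022); arXiv:1905.03869.

[11] W. Cooperman and K. Rowan, *Exponential scalar mixing for the 2D Navier–Stokes equations with degenerate stochastic forcing*, arXiv:2408.02459.

[12] T. Rush, *Frostman dimension of Furstenberg measure for SL(2,ℝ) random matrix products*, arXiv:2601.14061.

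[13] P. H. Baxendale and D. W. Stroock, Probab. Theory Relat. Fields **80**, 169 (1988).

[14] H. Kesten, Acta Math. **131**, 207 (1973).

[15] C. M. Goldie, Ann. Appl. Probab. **1**, 126 (1991).

[16] Y. Guivarc'h and É. Le Page, Ann. Inst. H. Poincaré Probab. Statist. **52**, 503 (2016).

[17] M. Hairer and J. C. Mattingly, Ann. Probab. **36**, 2050 (2008).

[18] H. H. Schaefer, *Topological Vector Spaces* (Springer, New York, 1971), Appendix.

[19] W. Arendt and N. Nikolski, Math. Z. **234**, 777 (2000).

[20] A. Fouxon and V. Lebedev, Phys. Fluids **15**, 2060 (2003).

[21] J. Korevaar, *Tauberian Theory* (Springer, Berlin, 2004), Chap. III.

[22] M. Hairer and J. C. Mattingly, Ann. of Math. **164**, 993 (2006).

[23] J.-M. Lasry and P.-L. Lions, Israel J. Math. **55**, 257 (1986).
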